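\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Compactly Supported Equilibria of Aggregation Models with Nonlinear Diffusion: A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equilibria of a one-dimensional aggregation equation with power-law diffusion. Burger, Fetecau and Huang showed that every interval $[-L,L]$ supports a symmetric decreasing steady state, for a suitable diffusion coefficient. We derive their theorem from one reflection identity and one application of Schauder's fixed point theorem. The argument is the same for all exponents $m>1$, and it involves no derivatives, no spectral theory and no regularization.
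\end{abstract}

\section{Introduction}

Animal groups often keep a finite size and a sharp edge. Continuum models explain such configurations as a balance between attraction at long range and resistance to crowding at short range \cite{TBL}. A standard model of this type, for a density $\rho\geq0$ on the line, is
\begin{equation}\label{eq:agg}
 \partial_t\rho=\partial_x\Big(\rho\,\partial_x\big(\nu\rho^{m-1}-G*\rho\big)\Big),
\end{equation}
with an attractive kernel $G$, a coefficient $\nu>0$ and an exponent $m>1$. It is a special case of the equation
\begin{equation}\label{eq:general}
 \partial_t\rho=\nabla\cdot\Big(\rho\,\nabla\big(\nu f(\rho)-G*\rho\big)\Big)\qquad\text{in }\R^n,
\end{equation}
in which an increasing function $f$ describes the local repulsion.

For a given coefficient $\nu$, equilibria can be sought by minimizing the associated energy (cf.\ \cite{Bedrossian,Kaib}). Their radial symmetry was established by Carrillo {\em et al.} \cite{CHVY}. Delgadino {\em et al.} \cite{DYY} proved that, for a fixed mass, they are unique up to translation when $m\geq2$, but need not be when $1<m<2$.

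Our concern is the problem in which the {\em support} is given and $\nu$ is an unknown. For $m=2$ this is a linear eigenvalue problem, which Burger, Di Francesco and Franek \cite{BDF} solved by applying the strong Krein--Rutman theorem to the equation for $\rho'$. The main theorem of Burger, Fetecau and Huang \cite{BFH} gives a solution for every support size and every other exponent $m>1$. Their proof freezes the density in the differentiated equation, obtains a principal eigenfunction from the Krein--Rutman theorem, shows that it depends continuously on the frozen density, and then applies Schauder's theorem. For $m>2$ it also requires a regularization, eigenvalue bounds and a passage to the limit, while $1<m<2$ is treated separately in another variable. Kaib \cite[Theorem 22]{Kaib} extended the result to higher dimensions by the same method. We know of no earlier proof for the full range of exponents that avoids the spectral step.

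In this paper we apply Schauder's theorem directly to the undifferentiated equation. What makes this possible is that the drop of $G*\rho$ from the centre to the edge of the support is at least a fixed multiple of the mass of $\rho$. The modulus of continuity of $G*\rho$ is also controlled by the mass, so dividing by the drop produces an equicontinuous family.

The other ingredients are classical. That convolution preserves symmetric decreasing functions is Wintner's theorem \cite{Wintner}, and the reflection proof given below is folklore. Turning an eigenvalue problem into a fixed point problem by normalization goes back to Birkhoff and Kellogg \cite{BK}. Our map is the analogue of the self-consistent field iteration for computing stellar equilibria, in the form of Hachisu \cite{Hachisu}, where the radius and the maximal density are held fixed. A normalized convolution map on symmetric decreasing functions also appears in the variational work of Herrmann and Matthies \cite{HM} on the whole line.

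The material is arranged as follows. Section \ref{sec:model} fixes the assumptions and the stationary problem. Section \ref{sec:states} contains the existence proof, followed by the regularity and edge behaviour of the solution. In the Appendix, which is not needed for the main result, the same proof is carried over to \eqref{eq:general}.

\section{Model Assumptions and Basic Properties}\label{sec:model}

\paragraph{Assumptions on the kernel $G$.} We require only that
\begin{enumerate}
 \item $G(x)=g(|x|)$ with $g:[0,\infty)\to\R$ continuous,
 \item $g$ is strictly decreasing.
\end{enumerate}
Every kernel admitted in \cite{BFH} has these properties, since it is even, lies in $W^{1,1}(\R)\subset C(\R)$, and has $g'<0$ on $(0,\infty)$.

\paragraph{Stationary solutions.} Fix $L>0$. As in \cite{BFH}, profiles are taken from the set
\[
 \D=\big\{\rho\in C([0,L]) \;\big|\; \rho\text{ is nonincreasing},\ \rho(0)=1,\ \rho(L)=0\big\},
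\]
which is nonempty, convex and closed in the supremum norm. Its elements take values in $[0,1]$. We extend them evenly to $[-L,L]$ and by zero to $\R$, so that they are continuous nonincreasing functions of $|x|$. The problem is to find $\nu>0$ and $\rho\in\D$ such that
\begin{equation}\label{eq:ss}
 \nu\rho(x)^{m-1}=G*\rho(x)-G*\rho(L),\qquad x\in[0,L].
\end{equation}
By symmetry the right-hand side equals
\[
 \int_0^L\big[G(x-y)+G(x+y)-G(L-y)-G(L+y)\big]\rho(y)\,dy,
\]
which is the form used in \cite{BFH}. For a solution, $\nu\rho^{m-1}-G*\rho$ is constant on $[-L,L]$, so $\rho$ is a steady state of \eqref{eq:agg}. If its mass is $M$, then $\rho/M$ is a steady state of unit mass for the coefficient $\nu M^{m-2}$.

\section{Stationary States with Prescribed Support}\label{sec:states}

\subsection{Existence in One Dimension}

Apart from the Arzel\`a--Ascoli theorem, the only tool is the following (see \cite[Corollary 11.2]{GT}).

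\begin{thm}[Schauder fixed point theorem]\label{thm:schauder}
Let $K$ be a nonempty closed convex subset of a Banach space. Every continuous map $K\to K$ with relatively compact image has a fixed point.
\end{thm}

All that we need to know about the convolution comes from a single identity.

\begin{lemma}\label{lem:drop}
Let $\rho\in\D$ and $U=G*\rho$. Then $U$ is strictly decreasing on $[0,L]$, and
\begin{equation}\label{eq:drop}
 U(0)-U(L)\geq\kappa\int_\R\rho\,dy,\qquad\text{where}\quad
 \kappa=\frac12\min_{0\leq s\leq L}\big[g(s)-g(s+L)\big]>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq a<b\leq L$ and $c=(a+b)/2>0$. The function $G(y-a)-G(y-b)$ is odd under the reflection $y\mapsto2c-y$. Integrating it against $\rho$ and reflecting the part $y>c$ gives
\begin{equation}\label{eq:reflect}
 U(a)-U(b)=\int_{-\infty}^{c}\big[G(y-a)-G(y-b)\big]\big[\rho(y)-\rho(2c-y)\big]\,dy.
\end{equation}
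For $y<c$ we have $|y-a|<|y-b|$ and $|y|<|2c-y|$. Hence the first factor is positive and the second is nonnegative. The second factor has integral $\int_{-c}^c\rho\,dy>0$ over $(-\infty,c)$, so $U(a)>U(b)$.

Now take $a=0$, $b=L$, and keep only the part $-L<y<0$ of \eqref{eq:reflect}. There the first factor is $g(|y|)-g(|y|+L)\geq2\kappa$, and the second is $\rho(y)$ because $\rho(L-y)=0$. This interval carries half of the mass, and \eqref{eq:drop} follows.
\end{proof}

We can now prove the main result. It contains Theorems 3.7 ($m>2$) and 3.9 ($1<m<2$) of \cite{BFH}.

\begin{thm}[Existence of compactly supported equilibria for all $m>1$]\label{thm:main}
Let $G$ satisfy Assumptions 1 and 2, and let $m>1$ and $L>0$. Then \eqref{eq:ss} has a solution with $\nu>0$ and $\rho\in\D$. Moreover, $\rho$ is strictly decreasing on $[0,L]$, so its support is exactly $[-L,L]$.
\end{thm}

\begin{proof}
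For $v\in\D$ put $\rho=v^{1/(m-1)}\in\D$ and $U=G*\rho$, and define
\begin{equation}\label{eq:T}
 \T[v](x)=\frac{U(x)-U(L)}{U(0)-U(L)},\qquad x\in[0,L].
\end{equation}
By Lemma \ref{lem:drop} the denominator is positive and $\T[v]$ is a strictly decreasing element of $\D$.

The map $\T:\D\to\D$ is continuous. Indeed, let $v_k\to v$ uniformly. Then $\rho_k\to\rho$ uniformly, because $s\mapsto s^{1/(m-1)}$ is uniformly continuous on $[0,1]$. Since $G$ is bounded on $[-2L,2L]$, we get $U_k\to U$ uniformly on $[0,L]$, and hence $\T[v_k]\to\T[v]$ uniformly.

Let $\omega$ be the modulus of continuity of $G$ on $[-2L,2L]$. For all $v\in\D$ and $x,x'\in[0,L]$, estimate \eqref{eq:drop} yields
\begin{equation}\label{eq:equi}
 \big|\T[v](x)-\T[v](x')\big|=\frac{|U(x)-U(x')|}{U(0)-U(L)}
 \leq\frac{\omega(|x-x'|)\int_\R\rho\,dy}{\kappa\int_\R\rho\,dy}=\frac{\omega(|x-x'|)}{\kappa}.
\end{equation}
Thus $\T(\D)$ is bounded and equicontinuous, and so relatively compact by the Arzel\`a--Ascoli theorem.

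Theorem \ref{thm:schauder} provides $v\in\D$ with $v=\T[v]$. This is \eqref{eq:ss} for $\rho=v^{1/(m-1)}$ and $\nu=U(0)-U(L)>0$, and $\rho$ is strictly decreasing because $\T[v]$ is.
\end{proof}

\begin{rem}
The set $\D$ contains narrow spikes of arbitrarily small mass, so the denominator in \eqref{eq:T} has no positive lower bound on $\D$. No such bound is needed, because the mass cancels in \eqref{eq:equi}. Also, the factor $\rho^{m-2}$, which degenerates at $x=L$ and leads to the two cases in \cite{BFH}, arises only when \eqref{eq:ss} is differentiated. This is why $m=2$ plays no special role above. As in \cite{BFH}, the theorem makes no claim of uniqueness.
\end{rem}

\subsection{Further Properties of the Stationary Solutions}

The behaviour at the edge of the support described in \cite{BFH} can be read off afterwards. Let $\rho$ be the solution from Theorem \ref{thm:main}, and let $r:[0,1]\to[0,L]$ be its inverse function. Writing $\rho=\int_0^1\chi_{(-r(h),r(h))}\,dh$, we have
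\[
 U(x)=\int_0^1\int_{x-r(h)}^{x+r(h)}G(z)\,dz\,dh.
\]
As $G$ is continuous, $U$ is continuously differentiable, with
\[
 U'(x)=\int_0^1\big[G(x+r(h))-G(x-r(h))\big]\,dh.
\]
This vanishes at $x=0$ and is negative for $x>0$. By \eqref{eq:ss}, the function $v=\rho^{m-1}$ therefore belongs to $C^1([0,L])$, with $v'(0)=0$ and $v'<0$ on $(0,L]$. In particular $\rho\in C^1([0,L))$ and
\[
 \lim_{x\uparrow L}\frac{\rho(x)}{(L-x)^{1/(m-1)}}=|v'(L)|^{1/(m-1)}\in(0,\infty).
\]
So the profile reaches zero with infinite slope if $m>2$, with finite nonzero slope if $m=2$, and with zero slope if $1<m<2$.

\appendix

\section{General Nonlinearities and Higher Dimensions}

The authors of \cite{BFH} expected their results to hold beyond power laws. They also computed equilibria for kernels such as $\max(1-|x|,0)$, which are not strictly decreasing. The following version of Theorem \ref{thm:main} allows both, in any dimension. We write $B_r$ for the open ball of radius $r$ about the origin.

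\begin{thm}
Let $n\geq1$ and $L,M>0$. Let $G(x)=g(|x|)$ on $\R^n$, where $g:[0,\infty)\to\R$ is continuous and nonincreasing with $g(0)>g(L)$. Let $f$ be an increasing homeomorphism of $[0,\infty)$ onto itself. Then there exist $\nu>0$ and a continuous, radially nonincreasing $\rho\geq0$ of mass $M$ such that $\{\rho>0\}=B_L$ and $\nu f(\rho)-G*\rho$ is constant on $B_L$.
\end{thm}

\begin{proof}
Regard each $v\in\D$ as a radial function vanishing outside $B_L$. The integral $\Phi(t,v)=\int f^{-1}(tv)\,dy$ is continuous on $[0,\infty)\times\D$ and increases strictly in $t$ from $0$ to $\infty$. Hence $\Phi(t(v),v)=M$ for exactly one $t(v)>0$. For $0<\varepsilon<t(v)$, the inequalities $\Phi(t(v)-\varepsilon,w)<M<\Phi(t(v)+\varepsilon,w)$ hold for all $w$ near $v$. So $t(v)$, and with it $\rho=f^{-1}(t(v)v)$, depends continuously on $v$.

The function $G*\rho$ is radial. Fix a unit vector $e$ and write $U(s)=G*\rho(se)$. For $0\leq a<b\leq L$, let $\sigma$ be the reflection in the hyperplane $y\cdot e=c$, where $c=(a+b)/2$. As in \eqref{eq:reflect},
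\[
 U(a)-U(b)=\int_{\{y\cdot e<c\}}\big[G(y-ae)-G(y-be)\big]\big[\rho(y)-\rho(\sigma y)\big]\,dy,
\]
and both factors are nonnegative. Thus $U$ is nonincreasing on $[0,L]$.

Choose $\ell\in(0,L)$ with $g(\ell)>g(L)$. For $a=0$ and $b=L$, keep only the half ball $B_\ell\cap\{y\cdot e<0\}$, on which $|y-Le|=|\sigma y|>L$. This gives
\[
 U(0)-U(L)\geq\frac{g(\ell)-g(L)}{2}\int_{B_\ell}\rho\,dy
 \geq\frac{g(\ell)-g(L)}{2}\Big(\frac{\ell}{L}\Big)^nM,
\]
where the last step uses $\rho(\ell y/L)\geq\rho(y)$ and a change of variables. With this bound in place of \eqref{eq:drop}, formula \eqref{eq:T} again defines a continuous map $\D\to\D$ whose image is equicontinuous, by \eqref{eq:equi}. At a fixed point $v$ we have $\nu f(\rho)=G*\rho-U(L)$ on $B_L$, with $\nu=(U(0)-U(L))/t(v)>0$.

Finally, $\{\rho>0\}=B_r$ for some $r\in(0,L]$. Suppose that $r<L$. Since $v(r)=0$,
\[
 0=U(r)-U(L)=\int_{B_r}\big[G(re-y)-G(Le-y)\big]\rho(y)\,dy.
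\]
The bracket is continuous and nonnegative on $\overline{B_r}$, so it vanishes there. Taking $y=(r-s)e$ gives $g(s)=g(s+L-r)$ for all $s\in[0,r]$. Then $g$ is constant on each of the overlapping intervals $[s,s+L-r]$, and hence on $[0,L]$. This contradicts $g(0)>g(L)$.
\end{proof}

\end{document}
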